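\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\D}{\mathcal{D}(\mathbf{G})}
\newcommand{\Lt}{\mathrm{L}^2(\nu)}
\newcommand{\Lo}{\mathrm{L}^2_0}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Rs}{\mathfrak{R}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\DeclareMathOperator{\Cp}{cap}
\renewcommand{\Re}{\operatorname{Re}}

\title[Markov semigroups with one-sided jumps]{Hypocoercivity and spectral estimates for non-self-adjoint Markov semigroups with one-sided jumps}
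\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for exponential convergence to equilibrium in $\mathrm{L}^2$ for every positive recurrent Markov process on the line, or on the integers, that moves upwards without skipping points. No reversibility, self-similarity or regularity of coefficients is assumed. The relaxation time is determined, up to universal constants, by a Muckenhoupt constant built from commute times and by the characteristic function of one hitting time. We also determine every singular value of the generator up to universal constants. This yields a Kac--Krein criterion for compactness of the resolvent and, when the resolvent is of trace class, completeness of the root functions and two-sided eigenvalue estimates. The proofs rest on a form of Maz'ya's isocapacitary inequality that we establish for arbitrary non-reversible Markov processes.
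\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For a one-dimensional diffusion or a birth-death chain, the basic spectral questions have explicit answers. The existence of a gap, the discreteness of the spectrum and the size of the eigenvalues can be read from the scale function and the speed measure, see \cite{KK,Muck,Chen,Miclo}. These answers come from the variational principle. Once the process is allowed long jumps in one direction, its generator is neither local nor self-adjoint. The Dirichlet form then describes only its symmetric part, which may be degenerate although the semigroup converges quickly. This is the phenomenon of hypocoercivity \cite{Villani}.

Patie and Savov \cite{PS} built a spectral theory for one family of such semigroups, the generalized Laguerre semigroups, by intertwining them with a self-adjoint one. They proved exponential convergence in the Hilbert space of the invariant measure for several subclasses, and related it to the growth of the spectral projections. Comparison with a reversible model also underlies the later results of \cite{MP,CP}. In \cite{PS} the intertwining comes from self-similarity, and it does not reveal what governs convergence and spectrum when that structure is absent.

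In this paper we treat the whole class of one-dimensional processes with one-sided jumps. We
\begin{enumerate}
\item characterize hypocoercivity and compute the relaxation time up to universal constants,
\item compute all singular values of the generator up to universal constants, and draw the consequences for its spectrum,
\item show that, in any state space, convergence to equilibrium is equivalent to an isocapacitary inequality.
\end{enumerate}

Throughout, $X$ is a conservative Borel right process with c\`adl\`ag paths in a locally compact separable metric space $E$. It has an invariant probability measure $\nu$, which is not a point mass. Its semigroup $P=(P_t)_{t\geq0}$ acts by contractions on the complex space $\Lt$, with generator $\G$. We write $T_A=\inf\{t\geq0;\,X_t\in A\}$ and $T_x=T_{\{x\}}$.

\begin{definition}\label{def:sf}
We say that $P$ is a \textbf{skip-free semigroup} if
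\begin{enumerate}
\item $E$ is an interval of $\R$ or of $\Z$, and $X$ is quasi-left-continuous,
\item $X$ has no positive jumps in the first case, and only positive jumps of size one in the second,
\item for all $a,b\in E$, the mean commute time $K(a,b)=\E_aT_b+\E_bT_a$ is finite.
\end{enumerate}
We denote by $\zeta_{a,b}$ the commute time itself, that is the time of the first return to $a$ after a visit to $b$, for the process started at $a$.
\end{definition}

\begin{remark}
The last condition expresses irreducibility and positive recurrence. The negative jumps are arbitrary, and processes with no negative jumps are covered by considering $-X$. The class contains the ergodic diffusions, the generalized Laguerre processes and the positive recurrent single birth and single death chains.
\end{remark}

\subsection{Convergence to equilibrium}
The relaxation time is
\[
\trel=\inf\{t\geq0;\ \|P_tf-\nu f\|\leq e^{-1}\|f\|\text{ for all }f\in\Lt\}.
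\]
We call $P$ \emph{hypocoercive} if $\trel<\infty$. This is equivalent to an estimate $\|P_t-\nu\|\leq Ce^{-ct}$, and then $\|P_t-\nu\|\leq e^{1-t/\trel}$. For a skip-free semigroup and $o\in E$, we set
\[
\B=\sup_{a<b}\ \nu(-\infty,a]\;\nu[b,\infty)\;K(a,b),\qquad
\Rs_o=\sup_{\omega>0}\frac{|1-\E_\nu e^{-i\omega T_o}|}{\omega\,|\E_\nu e^{-i\omega T_o}|}.
\]
Recall that a variable $\zeta$ is \emph{strongly non-lattice} if $\liminf_{\omega\to\infty}|1-\E e^{-i\omega\zeta}|>0$. This holds whenever its law has an absolutely continuous component.

\begin{theorem}\label{thm:conv}
Let $P$ be a skip-free semigroup.
\begin{enumerate}
\item If $o\in E$ is a median of $\nu$, then, infinite values being allowed,
\[
\frac{\B+\Rs_o}{20000}\leq\trel\leq1200\,(\B+\Rs_o).
\]
\item Fix any $a<b$ in $E$ with $\nu[b,\infty)>0$. Then $P$ is hypocoercive if and only if $\B<\infty$ and $\zeta_{a,b}$ is strongly non-lattice. When $E\subseteq\Z$, it is hypocoercive if and only if $\B<\infty$.
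\end{enumerate}
\end{theorem}
\emph{The proof is given in Section \ref{sec:pconv}.}

\begin{remark}
For a diffusion, $K(a,b)$ is proportional to the increment of the scale function, and $\B<\infty$ is Muckenhoupt's condition. The term $\Rs_o$ measures how close the motion is to being periodic, and it cannot be omitted, see Example \ref{ex:cycle}. Without reversibility, exponential ergodicity in total variation does not imply a gap in $\Lt$ \cite{KM}. Hence Theorem \ref{thm:conv} does not follow from Lyapunov criteria.
\end{remark}

\subsection{Singular values and spectrum}
The singular values of $\G$ are the min-max values
\[
\mu_n=\inf_{F\subseteq\D,\ \dim F=n+1}\ \ \sup_{u\in F\setminus\{0\}}\frac{\|\G u\|}{\|u\|},\qquad n\geq0.
\]
Thus $\mu_0=0$, and $\mu_1$ is the singular value gap of Chatterjee \cite{Chat}. In the self-adjoint case these are the usual min-max values of $-\G$.

A \emph{well} is a quadruple $a<b\leq c<d$ with $b,c\in E$, $a\in E\cup\{-\infty\}$ and $d\in E\cup\{\infty\}$. Its \emph{support} is $E\cap(a,d)$ and its \emph{depth} is
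\[
\nu[b,c]\,\min\big(K(a,b),K(c,d)\big),
\]
with $K(-\infty,\cdot)=K(\cdot,\infty)=\infty$ and $0\cdot\infty=0$. Let $\tau_n$ be the supremum of those $\tau>0$ for which there are $n+1$ wells of depth greater than $\tau$ with pairwise disjoint supports. We set $\tau_n=0$ if there is no such $\tau$.

\begin{theorem}\label{thm:spec}
Let $P$ be a skip-free semigroup and $o\in E$.
\begin{enumerate}
\item For every $n\geq1$,
\[
\frac{\tau_n}{14}\leq\frac1{\mu_n}\leq64\,\tau_n.
\]
\item The resolvent of $\G$ is compact if and only if
\[
\lim_{b\uparrow\sup E}\nu[b,\infty)K(o,b)=0\quad\text{and}\quad\lim_{a\downarrow\inf E}\nu(-\infty,a]K(a,o)=0,
\]
each condition being required only when the endpoint is not in $E$. For $p>0$, the resolvent belongs to the Schatten class of order $p$ if and only if $\sum_{n\geq1}\tau_n^p<\infty$.
\item Assume that $E$ is infinite and $\sum_{n\geq1}\tau_n<\infty$. Then the root functions of $\G$, and those of $\G^*$, span dense subspaces of $\Lt$. Let $(-\lambda_n)_{n\geq1}$ be the non-zero eigenvalues of $\G$, ordered by modulus and repeated according to algebraic multiplicity. For $0<p<1$,
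\[
\cos\Big(\frac{\pi p}2\Big)\sum_{n\geq1}\Big(\frac{\tau_n}{14}\Big)^p\leq\sum_{n\geq1}|\lambda_n|^{-p}\leq\sum_{n\geq1}(64\tau_n)^p.
\]
If moreover $\tau_n\asymp n^{-\alpha}$ for some $\alpha>1$, then $|\lambda_n|\asymp n^\alpha$.
\end{enumerate}
\end{theorem}
\emph{The proof is given in Section \ref{sec:pspec}.}

\begin{remark}
For diffusions, the compactness criterion is that of Kac and Krein \cite{KK}. Two-sided estimates of all eigenvalues of reversible chains on trees are due to Miclo \cite{Miclo}. We have not tried to optimize constants. We also do not claim that the eigenfunction expansion converges, which is the question studied in \cite{PS} for the generalized Laguerre class.
\end{remark}

\subsection{An isocapacitary criterion for general Markov semigroups}
We now return to an arbitrary state space. For disjoint closed sets $A,B$, let $N_t(A,B)$ be the number of passages from $A$ to $B$ up to time $t$. This is the largest $k$ for which there are $0\leq s_1<t_1<\dots<s_k<t_k\leq t$ with $X_{s_i}\in A$ and $X_{t_i}\in B$. We set
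\[
\Cp(A,B)=\lim_{t\to\infty}\frac{\E_\nu N_t(A,B)}t\in[0,\infty],\qquad
\kappa=\sup_{A,B}\frac{\nu(A)\nu(B)}{\Cp(A,B)},
\]
the supremum being over disjoint compact sets of positive measure. Let $\kappa^{(2)}$ be the same constant for the pair formed by two independent copies of $X$.

\begin{theorem}\label{thm:cap}
Without any further assumption on $X$,
\[
\frac\kappa4\leq\frac1{\mu_1}\leq64\,\kappa\qquad\text{and}\qquad\frac{\kappa^{(2)}}8\leq\trel\leq384\,\kappa^{(2)}.
\]
In particular, $P$ is hypocoercive if and only if $\kappa^{(2)}<\infty$.
\end{theorem}
\emph{The proof is given in Section \ref{sec:pcap}.}

\begin{remark}
For reversible processes the first estimate is Maz'ya's capacitary criterion \cite{Mazya}. For non-reversible chains, $\Cp$ is the capacity for which Gaudilli\`ere and Landim \cite{GL} proved a Dirichlet principle. The closest earlier results are the following. Chatterjee \cite{Chat} and Xu \cite{Xu} compare $\mu_1$ with the Cheeger constant, with the usual loss of a square. Hermon \cite{Hermon} characterizes a time-averaged relaxation time of finite chains by stationary hitting times of large sets. Eberle and L\"orler \cite{EL} show that $\trel$ is equivalent to the inverse singular value gap of the two-point motion. The second estimate combines the first one with their idea.
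\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:strategy} outlines the method and collects basic facts on commute times. Section \ref{sec:ex} contains examples. Section \ref{sec:cap} proves two capacitary estimates, and Section \ref{sec:res} studies the resolvent along the imaginary axis. The main theorems are proved in Section \ref{sec:proofs}.

\subsection{Notation, conventions and general facts}
We write $\nu f$ or $\nu(f)$ for $\int f\,d\nu$, and $\Lo$ for the subspace of $\Lt$ on which it vanishes. The shift operators are denoted by $\theta_t$. For a closed set $B$,
\[
U_qf(x)=\E_x\int_0^\infty e^{-qt}f(X_t)\,dt,\qquad U^B_qf(x)=\E_x\int_0^{T_B}e^{-qt}f(X_t)\,dt,
\]
and $U^o_q=U_q^{\{o\}}$. Since $\G$ is dissipative,
\begin{equation}\label{eq:diss}
\|(\lambda-\G)u\|^2\geq\lambda^2\|u\|^2+\|\G u\|^2,\qquad\lambda>0,\ u\in\D.
\end{equation}
For real $\omega$, set
\[
\gamma(\omega)=\inf\{\|(i\omega-\G)u\|;\ u\in\D\cap\Lo,\ \|u\|=1\},\qquad\Psi=\inf_\omega\gamma(\omega).
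\]
The function $\gamma$ is even and $1$-Lipschitz, and $\gamma(0)=\mu_1$. Wei \cite[Theorem 1.3]{Wei} proved that every m-accretive operator $H$ on a Hilbert space satisfies $\|e^{-tH}\|\leq e^{\pi/2-t\Psi(H)}$, where $\Psi(H)$ is the infimum of $\|(H-i\omega)u\|$ over real $\omega$ and unit vectors $u$ in its domain. We apply this to $-\G$ on $\Lo$ for the last inequality below. The others follow from the Laplace formula for the resolvent and from submultiplicativity:
\begin{equation}\label{eq:wei}
\frac1{\mu_1}\leq\frac1\Psi\leq\int_0^\infty\|P_t-\nu\|\,dt\leq2\trel,\qquad\trel\leq\frac3\Psi.
\end{equation}

The number $N_t(A,B)$ is finite because paths are c\`adl\`ag, and it differs from $N_t(B,A)$ by at most one. Its expectation is superadditive in $t$. Hence the limit defining $\Cp$ exists, $\Cp$ is symmetric and increasing in each set, and
\begin{equation}\label{eq:super}
\E_\nu N_t(A,B)\leq t\Cp(A,B).
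\end{equation}

\section{Strategy of proofs and auxiliary results}\label{sec:strategy}

\subsection{Outline of the method}
The variational principle is replaced by counting passages along the stationary path.

A small capacity produces an almost invariant function, and so a small singular value. In the other direction, a lower bound on capacities gives a weak type $(1,1)$ estimate for the killed resolvent. Interpolation with the trivial bound on $\mathrm{L}^\infty$ turns it into an estimate in $\Lt$. Neither step uses symmetry.

For a skip-free process, the capacity between two half-lines is the inverse of a commute time. Moreover, upward passages through disjoint intervals occur during disjoint periods of time, so their rates add up. This reduces all capacities to commute times.

Finally, the resolvent differs from the resolvent killed at a point by an operator of rank one. Its size along the imaginary axis is therefore governed by a single scalar function.

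\subsection{Basic facts on skip-free processes}
In this subsection $P$ is skip-free. Recall that $T_{[b,\infty)}=T_b$ when the process starts below $b$.

\begin{lemma}\label{lem:K}
Let $a<b$ be in $E$.
\begin{enumerate}
\item We have $\Cp((-\infty,a],[b,\infty))=\Cp(\{a\},\{b\})=1/K(a,b)$. In particular $K(a,b)$ increases with the interval $[a,b]$. Also, $K$ satisfies the triangle inequality.
\item For every bounded Borel function $f$,
\begin{equation}\label{eq:cycle}
K(a,b)\,\nu(f)=\E_a\int_0^{\zeta_{a,b}}f(X_s)\,ds.
\end{equation}
\item $K(a,b)$ tends to infinity when $a$ or $b$ tends to an endpoint that is not in $E$. If $E$ is an interval of $\R$, then $K(a,b)$ is right-continuous in $a$ and left-continuous in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A passage from $(-\infty,a]$ to $[b,\infty)$ contains a passage from $a$ to $b$, so the two counting processes coincide. They form a delayed renewal process with increments distributed as $\zeta_{a,b}$, and the elementary renewal theorem gives the capacity. The triangle inequality follows from the strong Markov property.

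By the law of large numbers, $t^{-1}\int_0^tf(X_s)ds$ converges almost surely, from every starting point, to the right-hand side of \eqref{eq:cycle} divided by $K(a,b)$. Taking expectations under $\P_\nu$ proves (2).

For (3), let $a\leq a_0<b$ and cut the path into independent cycles $b\to a_0\to b$. A cycle contains exactly one passage from $a$ to $b$ if it visits $(-\infty,a]$, and none otherwise. Its minimum $m$ is attained in $E$, since the path is lower semicontinuous or integer-valued. Therefore
\[
K(a,b)=K(a_0,b)/\P(m\leq a),
\]
which proves the claims in the variable $a$. Using cycles $a\to b_0\to a$, with $a<b_0\leq b$, we get in the same way
\[
K(a,b)=K(a,b_0)/\P_a(T_b<\zeta_{a,b_0}).
\]
This probability tends to $0$ at an endpoint outside $E$, because a cycle has relatively compact range in $E$. On an interval of $\R$ it is left-continuous in $b$, because $T_{b'}\uparrow T_b$ as $b'\uparrow b$, by quasi-left-continuity.
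\end{proof}

For $o\in E$ we set, with $\sup\emptyset=0$,
\[
\B_o^+=\sup_{b>o}\nu[b,\infty)K(o,b),\qquad\B_o^-=\sup_{a<o}\nu(-\infty,a]K(a,o).
\]
Monotonicity and the triangle inequality give
\begin{equation}\label{eq:Bo}
\B\leq\B_o^-+\B_o^+,\qquad\B_{o'}^\pm\leq\B_o^\pm+K(o,o'),\qquad\B_o^\pm\leq2\B\ \text{ if $o$ is a median}.
\end{equation}
So $\B$ is finite if and only if $\B_o^\pm$ are finite for one, and then for every, $o\in E$.

\section{Examples}\label{sec:ex}

\begin{example}\emph{Generalized Laguerre semigroups.}
Let $\psi(u)=u\phi(u)$ be the Laplace exponent of a spectrally negative L\'evy process $\xi$ with non-negative mean, with $\phi$ not constant. We check that the associated generalized Laguerre semigroup is hypocoercive. In \cite{PS} this is obtained for subclasses defined by further conditions on $\psi$.

We use the following facts from \cite[Chapters 1, 2 and 7]{PS}. The process is $X_t=e^{-t}Y_{e^t-1}$, where $Y$ is the self-similar Feller process associated with $\xi$ by Lamperti's transformation. The measure $\nu$ has a positive density on $E=(0,\phi(\infty))$. Under $\P_0$, the variable $X_t$ has the law of $(1-e^{-t})V$, where $V$ has law $\nu$. Finally, $\E_xX_t=\phi(1)+e^{-t}(x-\phi(1))$. The interval $E$ is invariant, since $Y$ does not hit $0$ and increases at speed at most $\phi(\infty)$.

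\emph{Positive recurrence.} Let $x<b$ be in $E$. Then $\P_x(T_b\leq t)\geq\P_0(X_t\geq b)$, which is positive for large $t$. Hence $M_b=\sup_{x<b}\E_xT_b$ is finite. For $a<b$, the mean time spent in $(0,a]$ during a cycle $a\to b\to a$ is at most $M_b+M_a\leq2M_b$. If $K(a,b)$ were infinite, the long-run fraction of time spent in $(0,a]$ would vanish, contradicting $\nu(0,a]>0$. So the semigroup is skip-free, and \eqref{eq:cycle} gives $\B_o^-\leq2M_o$.

\emph{The constant $\B$.} Take $o\in E$ with $o>\phi(1)$, and let $b>o$. The process $X_t+\int_0^t(X_s-\phi(1))ds$ is a martingale. By \eqref{eq:cycle} and optional stopping,
\[
\nu[b,\infty)K(o,b)=\E_b\int_0^{T_{(0,o]}}\ind{X_s\geq b}ds\leq\frac b{b-\phi(1)}\leq\frac o{o-\phi(1)}.
\]
Thus $\B<\infty$.

\emph{The non-lattice condition.} If $\xi$ has no jumps, $P$ is a classical Laguerre semigroup and there is nothing to prove. Otherwise we show that, under $\P_a$ with $a<b$, the law of $T_b$ has an absolutely continuous component. The same is then true of $\zeta_{a,b}$.

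Put $A_u=\int_0^ue^{\xi_w}dw$. By Lamperti's transformation, $e^{T_b}=1+aA_\sigma$, where $\sigma$ is the first $u$ with $e^{\xi_u}\geq b(a^{-1}+A_u)$. Choose $\delta>0$ such that jumps of size larger than $\delta$ occur. Let $\xi'$ be $\xi$ with these jumps removed, and define $A'$ accordingly. Let $v$ and $y>0$ be the time and size of the first removed jump. On the event $\Omega$ that exactly one removed jump precedes $\sigma$, we have
\[
e^{T_b}=ae^{-y}\big(z+A'_{\sigma'(z)}\big),\qquad z=e^y/a+(e^y-1)A'_v,
\]
where $\sigma'(z)$ is the first $u$ with $e^{\xi'_u}\geq b(z+A'_u)$. Given $\xi'$ and $y$, the variable $z$ has a density, because $v$ has one. The map $z\mapsto z+A'_{\sigma'(z)}$ increases at least as fast as $z$, so preimages of null sets are null. Hence the law of $T_b$ restricted to $\Omega$ is absolutely continuous. On $\{v<\sigma\}$ we have $\sigma'(z)\leq\sigma<\infty$, since later negative jumps only delay the passage. The second removed jump comes after an independent exponential time, so $\P(\Omega)>0$.
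\end{example}

\begin{example}\emph{Single birth chains.}
Consider an irreducible positive recurrent chain on $\Z_+$ with rates $q_{ij}$, where $q_{ij}=0$ for $j>i+1$. The numbers $m_n=\E_nT_{n+1}$ are given by the recursion
\[
q_{n,n+1}m_n=1+\sum_{k<n}m_k\sum_{j\leq k}q_{nj},
\]
see \cite{CZ} for this and related formulas. By \eqref{eq:cycle}, $\nu(0)K(0,n)\leq\E_0T_n\leq K(0,n)$. Hence the semigroup is hypocoercive if and only if the sequence
\[
\nu[n,\infty)\,(m_0+\dots+m_{n-1})
\]
is bounded, and its resolvent is compact if and only if this sequence tends to $0$.

Assume further that $\nu(n+1)/\nu(n)$ stays in a compact subset of $(0,1)$ and that $q_{n,n+1}\asymp(n+1)^\alpha$ with $\alpha>1$. Lemma \ref{lem:K} gives $K(n,n+1)=1/(\nu(n)q_{n,n+1})$. The wells supported by single points show that $\tau_n\geq cn^{-\alpha}$. Among $n+1$ disjoint wells, one has $b\geq n$, and its depth is at most $\nu[b,\infty)\sum_{k<b}K(k,k+1)\leq Cb^{-\alpha}$. So the root functions are complete and $|\lambda_n|\asymp n^\alpha$, whatever the shape of the negative jumps.
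\end{example}

\begin{example}\emph{The age of a renewal process.}
Let $X$ increase at unit speed and return to $0$ at the epochs of a renewal process. Assume that the lifetime $\eta$ has a continuous law, unbounded support and finite mean. Then
\[
K(0,b)=\frac{\E\eta}{\P(\eta\geq b)},\qquad\nu[b,\infty)=\frac{\E(\eta-b)_+}{\E\eta},\qquad q\,\E_\nu e^{-qT_0}=\frac{1-\E e^{-q\eta}}{\E\eta}.
\]
By Theorem \ref{thm:conv} and Proposition \ref{prop:nl} below, the semigroup is hypocoercive if and only if $\eta$ is strongly non-lattice and the mean residual life $\E[\eta-b\mid\eta\geq b]$ is bounded in $b$.
\end{example}

\begin{example}\label{ex:cycle}\emph{The oriented cycle.}
On $\{0,\dots,N-1\}$, let $X$ jump at rate one from $k$ to $k+1$ and from $N-1$ to $0$. Here $K(a,b)=N$, so $\B\asymp N$. The generator is normal with eigenvalues $e^{2\pi ik/N}-1$, so $\trel\asymp N^2$. The relaxation time is thus of the order of $\Rs_o$.
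\end{example}

\section{Capacities and killed resolvents}\label{sec:cap}

The first two lemmas hold for a general process $X$.

\begin{lemma}\label{lem:test}
Let $A,B$ be disjoint closed sets and $h(x)=\P_x(T_A<T_B)$. Then, for all $t>0$,
\[
\langle h,h-P_th\rangle\leq t\Cp(A,B).
\]
\end{lemma}

\begin{proof}
Let $Z_s=\ind{T_A<T_B}\circ\theta_s$. By the Markov property,
\[
\langle h,h-P_th\rangle=\E_\nu[h(X_0)(Z_0-Z_t)]\leq p,\qquad\text{where }p=\P_\nu(Z_0=1,\,Z_t=0).
\]
On the event $\Omega_k=\{Z_{kt}=1,\,Z_{(k+1)t}=0\}$, the path visits $A$ during $[kt,(k+1)t)$, and it visits $B$ before any visit to $A$ in $[(k+1)t,\infty)$. So at most $N_{Mt}(A,B)+1$ of the events $\Omega_0,\dots,\Omega_{M-1}$ occur. By stationarity and \eqref{eq:super}, $Mp\leq Mt\Cp(A,B)+1$. Let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mazya}
Let $B$ be closed and $0<k<\infty$. Assume that $\nu(A)\leq k\Cp(A,B)$ for every compact set $A$ disjoint from $B$. Then
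\[
\|\lambda U^B_\lambda\|^2\leq8\lambda k\quad\text{for all }\lambda>0,\qquad\text{and}\qquad\|U_0^B\|\leq32k.
\]
\end{lemma}

\begin{proof}
Let $f\geq0$ be bounded and $s>0$. We first show that
\begin{equation}\label{eq:weak}
\nu(U_\lambda^Bf>s)\leq k\,\nu(f)/s.
\end{equation}
Let $A$ be a compact subset of $\{U_\lambda^Bf>s\}$. It is disjoint from $B$. Let $\sigma_1=T_A$, let $\rho_j$ be the first time in $B$ after $\sigma_j$, and let $\sigma_{j+1}$ be the first time in $A$ after $\rho_j$. The intervals $[\sigma_j,\rho_j)$ are disjoint, and at least $N_t(A,B)$ of them start by time $t$. The strong Markov property and stationarity give
\begin{align*}
s\,\E_\nu N_t(A,B)&\leq\E_\nu\sum_j\ind{\sigma_j\leq t}\int_{\sigma_j}^{\rho_j}e^{-\lambda(r-\sigma_j)}f(X_r)\,dr\\
&\leq\E_\nu\int_0^\infty e^{-\lambda(r-t)_+}f(X_r)\,dr=\Big(t+\frac1\lambda\Big)\nu(f).
\end{align*}
Hence $\Cp(A,B)\leq\nu(f)/s$, and \eqref{eq:weak} follows by inner regularity.

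We now use Marcinkiewicz's interpolation argument. The operator $Q=\lambda U_\lambda^B$ is sub-Markov, so $Qf\leq Q(f\ind{f>s/2})+s/2$. By \eqref{eq:weak},
\[
\|Qf\|^2=\int_0^\infty2s\,\nu(Qf>s)\,ds\leq4\lambda k\int_0^\infty\nu\big(f\ind{f>s/2}\big)\,ds=8\lambda k\|f\|^2.
\]
This proves the first bound. For $\lambda=1/(32k)$ it reads $\|Q\|\leq1/2$, and the second bound follows from $U_0^B=\lambda^{-1}\sum_{j\geq1}Q^j$.
\end{proof}

\begin{lemma}\label{lem:point}
If $P$ is skip-free and $o\in E$, then $\|U_0^o\|\leq32(\B_o^-+\B_o^+)$.
\end{lemma}

\begin{proof}
Let $A$ be a compact set not containing $o$. If $A$ meets $(o,\infty)$, let $b$ be its smallest point there. By Lemma \ref{lem:K},
\[
\nu(A\cap(o,\infty))\leq\nu[b,\infty)\leq\B_o^+\Cp(\{o\},\{b\})\leq\B_o^+\Cp(A,\{o\}).
\]
The part of $A$ below $o$ is treated in the same way, and Lemma \ref{lem:mazya} applies.
\end{proof}

\section{The resolvent along the imaginary axis}\label{sec:res}

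In this section $P$ is skip-free, and $o\in E$ is a point such that $\beta=\|U_0^o\|$ is finite. Note that $0<\E_\nu T_o\leq\beta$, and that $\|U_q^o\|\leq\beta$ when $\Re q\geq0$. For such $q$ we set
\[
h_q(x)=\E_xe^{-qT_o},\qquad\Phi(q)=q\,\nu(h_q),\qquad\ell_q(f)=\nu(f)-q\,\nu(U_q^of).
\]
These quantities are continuous in $q$ on the closed half-plane, and
\[
\Rs_o=\sup_{\omega>0}\Big|\frac1{\Phi(i\omega)}-\frac1{i\omega}\Big|.
\]
The next lemma is a form of the classical first passage decomposition.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item There are $\mathtt d\geq0$ and a measure $\mathfrak n$ on $(0,\infty)$ such that
\[
\Phi(q)=\mathtt dq+\int_0^\infty(1-e^{-qs})\,\mathfrak n(ds).
\]
Moreover $\Phi'(q)=\ell_q(h_q)$, and for real $\omega$,
\begin{equation}\label{eq:deriv}
|1-\Phi'(i\omega)|^2\leq4\beta\,|\Phi(i\omega)|.
\end{equation}
\item We have $|\ell_q(f)|\leq\nu(|f|)$. If $\Re q>0$, then $\Phi(q)\neq0$ and, for bounded $f$,
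\begin{equation}\label{eq:rank}
U_qf(o)=\frac{\ell_q(f)}{\Phi(q)},\qquad U_qf=U_q^of+\frac{\ell_q(f)}{\Phi(q)}\,h_q.
\end{equation}
The last identity extends to $f\in\Lt$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity, $\P_\nu(t<T_o\leq t+\delta)$ is non-increasing in $t$ for each $\delta>0$. So the distribution function of $T_o$ is concave on $[0,\infty)$, and
\[
\P_\nu(T_o\in dt)=\mathtt d\,\delta_0(dt)+\mathfrak n(t,\infty)\,dt
\]
for some $\mathtt d$ and $\mathfrak n$. This gives the representation of $\Phi$, together with
\[
\mathtt d+\int s\,\mathfrak n(ds)=1,\qquad\int s^2\,\mathfrak n(ds)=2\E_\nu T_o\leq2\beta.
\]
In particular $\Re\Phi(q)>0$ when $\Re q>0$. By the Cauchy--Schwarz inequality,
\[
|1-\Phi'(i\omega)|^2\leq\int s^2\,\mathfrak n(ds)\int|1-e^{-i\omega s}|^2\,\mathfrak n(ds)\leq4\beta\Re\Phi(i\omega).
\]
The Markov property gives $\partial_qh_q=-U_q^oh_q$, whence $\Phi'(q)=\ell_q(h_q)$.

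For bounded $f\geq0$, put $m(t)=\E_\nu[f(X_t);\,T_o\leq t]$. Then $m\leq\nu(f)$, and $m$ is non-decreasing, because
\[
m(t+s)\geq\E_\nu[f(X_{t+s});\,T_o\circ\theta_s\leq t]=m(t).
\]
For $\Re q>0$ we have $\ell_q(f)=\int_0^\infty qe^{-qt}m(t)\,dt=\int_{[0,\infty)}e^{-qt}\,dm(t)$. Thus $|\ell_q(f)|\leq\nu(f)$. The bound extends to complex $f$ through simple functions, and to $\Re q=0$ by continuity. Finally, the strong Markov property gives $U_qf=U_q^of+U_qf(o)\,h_q$. Integrating this against $\nu$ yields \eqref{eq:rank}.
\end{proof}

\begin{proposition}\label{prop:two}
We have $\mu_1\geq1/\beta$, and
\[
\trel\leq9\beta+3\Rs_o,\qquad\Rs_o\leq18\beta+4\trel.
\]
\end{proposition}

\begin{proof}
For $f\in\Lo$ and $\lambda>0$, \eqref{eq:rank} reads $U_\lambda f=U_\lambda^of-h_\lambda\,\nu(U^o_\lambda f)/\nu(h_\lambda)$. As $\lambda\downarrow0$, this converges to $U_0^of-\nu(U_0^of)$, whose norm is at most $\beta\|f\|$. Writing $u=U_\lambda(\lambda u-\G u)$ for $u\in\D\cap\Lo$, we obtain $\|u\|\leq\beta\|\G u\|$. So $\mu_1\geq1/\beta$, and $\gamma(\omega)\geq1/(2\beta)$ for $|\omega|\leq1/(2\beta)$.

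Now let $\omega\geq1/(2\beta)$. By Lemma \ref{lem:rank}, $\|U_q\|\leq\beta+1/|\Phi(q)|$ for $\Re q>0$. Letting $q\to i\omega$ gives
\[
\frac1{\gamma(\omega)}\leq\beta+\frac1{|\Phi(i\omega)|}\leq3\beta+\Rs_o.
\]
Hence $1/\Psi\leq3\beta+\Rs_o$, and the bound on $\trel$ follows from \eqref{eq:wei}.

We turn to the bound on $\Rs_o$. If $0<\omega\leq1/(2\beta)$, then $|1-\nu(h_{i\omega})|\leq\omega\beta\leq1/2$, so these frequencies contribute at most $2\beta$. Let $\omega\geq1/(2\beta)$. For $\Re q>0$, the function $h_q$ is not zero in $\Lt$, and by \eqref{eq:rank}
\[
(U_q-U_q^o)h_q=\frac{\Phi'(q)}{\Phi(q)}\,h_q.
\]
By \eqref{eq:wei}, $\|U_q\|\leq\max(2\trel,1/|q|)$. Letting $q\to i\omega$, we get
\[
|\Phi'(i\omega)|\leq(2\trel+3\beta)\,|\Phi(i\omega)|.
\]
By \eqref{eq:deriv}, either $|\Phi(i\omega)|\geq1/(16\beta)$ or $|\Phi'(i\omega)|\geq1/2$. In both cases $1/|\Phi(i\omega)|\leq16\beta+4\trel$. Adding $1/\omega\leq2\beta$ completes the proof.
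\end{proof}

\begin{proposition}\label{prop:nl}
Let $b>o$ with $\nu[b,\infty)>0$. The following are equivalent:
\begin{enumerate}
\item $\Rs_o<\infty$,
\item $\liminf_{\omega\to\infty}|\Phi(i\omega)|>0$,
\item $\zeta_{o,b}$ is strongly non-lattice.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). If $\Phi(i\omega)=0$ for some $\omega>0$, then $\mathfrak n$ is carried by $(2\pi/\omega)\Z$ and $\mathtt d=0$, so $\Phi$ vanishes at all multiples of $i\omega$. Under (2), $|\Phi(i\omega)|$ is therefore bounded below on $[1/(2\beta),\infty)$. Smaller frequencies contribute at most $2\beta$ to $\Rs_o$, and (1) follows.

Write $\zeta=\zeta_{o,b}$ and $\chi(q)=\E_oe^{-q\zeta}$. The strong Markov property at $\zeta$ and \eqref{eq:rank} give, for bounded $f$,
\begin{equation}\label{eq:chi}
(1-\chi(q))\,\ell_q(f)=\Phi(q)\,\E_o\int_0^\zeta e^{-qs}f(X_s)\,ds.
\end{equation}
This holds first for $\Re q>0$, and then for $q=i\omega$ by continuity.

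Taking $f=h_{i\omega}$, we get $|1-\chi(i\omega)|\,|\Phi'(i\omega)|\leq K(o,b)\,|\Phi(i\omega)|$. If $\Phi(i\omega_k)\to0$, then $\Phi'(i\omega_k)\to1$ by \eqref{eq:deriv}, and so $\chi(i\omega_k)\to1$. Thus (3) implies (2).

Conversely, assume that $\chi(i\omega_k)\to1$, so that $e^{-i\omega_k\zeta}\to1$ in probability. Take $f=h_{i\omega_k}\mathbb I_{[b,\infty)}$. On the event $\{s<\zeta,\,X_s\geq b\}$ we have $\zeta=s+T_o\circ\theta_s$. By the Markov property, the expectation in \eqref{eq:chi} equals
\[
\E_o\Big[e^{-i\omega_k\zeta}\int_0^\zeta\ind{X_s\geq b}\,ds\Big].
\]
By dominated convergence and \eqref{eq:cycle}, this tends to $K(o,b)\,\nu[b,\infty)>0$. Since $|\ell_{i\omega_k}(f)|\leq1$, it follows that $\Phi(i\omega_k)\to0$. Thus (2) implies (3).
\end{proof}

\section{Proof of Theorems \ref{thm:conv}, \ref{thm:spec} and \ref{thm:cap}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:cap}}\label{sec:pcap}
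\subsubsection{The bound $\kappa\leq4/\mu_1$}
We may assume $\mu_1>0$. Let $A,B$ and $h$ be as in Lemma \ref{lem:test}, and put $\lambda=\mu_1/2$. By \eqref{eq:diss}, $\lambda U_\lambda$ has norm at most $1/2$ on $\Lo$. Integrating Lemma \ref{lem:test} against $\lambda e^{-\lambda t}dt$, we obtain
\[
\tfrac12\|h-\nu h\|^2\leq\langle h,h-\lambda U_\lambda h\rangle\leq\Cp(A,B)/\lambda.
\]
Since $h=1$ on $A$ and $h=0$ on $B$, we have $\|h-\nu h\|^2\geq\nu(A)\nu(B)$. The bound follows.

\subsubsection{The bound $1/\mu_1\leq64\kappa$}
Let $\kappa<k<\infty$ and $\lambda=1/(64k)$. Since $\G$ is a real operator, it is enough to consider a real $u\in\D$. After subtracting a constant, we may assume that $0$ is a median of $u$. Put $f=(\lambda-\G)u$, and use the version $u=U_\lambda f$ on the set of full measure where $U_\lambda|f|$ is finite.

Let $B$ be a compact subset of this set on which $u\leq0$. By the strong Markov property,
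\[
u(x)=U_\lambda^Bf(x)+\E_x\big[e^{-\lambda T_B}u(X_{T_B})\big]\leq U_\lambda^Bf_+(x).
\]
We can choose $B$ with $\kappa/\nu(B)\leq2k$. Then Lemma \ref{lem:mazya} applies with the constant $2k$ and gives $\|u_+\|\leq\|f_+\|/(2\lambda)$. Likewise $\|u_-\|\leq\|f_-\|/(2\lambda)$. Therefore
\[
\|u\|\leq\frac{\|f\|}{2\lambda}\leq\frac{\|u\|}2+\frac{\|\G u\|}{2\lambda},
\]
and $\|u-\nu u\|\leq\|u\|\leq64k\|\G u\|$. Let $k\downarrow\kappa$.

\subsubsection{Two independent copies}
The pair is again a Borel right process with c\`adl\`ag paths \cite[\S15]{Sharpe}. Let $\G^{(2)}$ be its generator and $\mu_1^{(2)}$ its singular value gap. We compare $\mu_1^{(2)}$ with $\trel$, following the idea of \cite{EL}.

On functions of mean zero, $P_t\otimes P_t$ has norm at most $\|P_t-\nu\|$. So \eqref{eq:wei} gives $1/\mu_1^{(2)}\leq2\trel$. Conversely, for $u\in\D\cap\Lo$ and real $\omega$, the function $u\otimes\bar u$ has mean zero and
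\[
\G^{(2)}(u\otimes\bar u)=(\G-i\omega)u\otimes\bar u+u\otimes\overline{(\G-i\omega)u}.
\]
Hence $\mu_1^{(2)}\leq2\Psi$, and $\trel\leq6/\mu_1^{(2)}$. It remains to apply the first estimate of the theorem to the pair. \qed

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:pconv}
By Lemma \ref{lem:K} and inner regularity, $\B\leq\kappa$. Theorem \ref{thm:cap} and \eqref{eq:wei} then give
\[
\B\leq4/\mu_1\leq8\trel.
\]
This settles both items when $\B=\infty$. Assume from now on that $\B<\infty$.

Let $o$ be a median. By \eqref{eq:Bo} and Lemma \ref{lem:point}, $\beta=\|U_0^o\|\leq128\B\leq1024\trel$. Proposition \ref{prop:two} yields
\[
\trel\leq1152\B+3\Rs_o,\qquad\B+\Rs_o\leq(8+18\cdot1024+4)\,\trel,
\]
which proves (1).

For (2), $\|U_0^a\|$ is finite by \eqref{eq:Bo} and Lemma \ref{lem:point}. We apply Propositions \ref{prop:two} and \ref{prop:nl} with $o=a$. They show that $\trel<\infty$ if and only if $\zeta_{a,b}$ is strongly non-lattice. If $E\subseteq\Z$, then $\zeta_{a,b}$ has the exponential holding time at $a$ as an independent summand, so it has a density. \qed

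\subsection{Proof of Theorem \ref{thm:spec}}\label{sec:pspec}
Given $\tau>0$, we call a well \emph{deep} if its depth exceeds $\tau$.

\subsubsection{The bound $\tau_n\leq14/\mu_n$}
Suppose that there are $n+1$ deep wells with disjoint supports $I_j$. For the $j$-th well $(a,b,c,d)$, let $h_j(x)=\P_x(T_{[b,c]}<T_{E\setminus I_j})$. A passage from $[b,c]$ to $E\setminus I_j$ crosses $(a,b)$ downwards or $(c,d)$ upwards. By Lemma \ref{lem:K},
\[
\Cp([b,c],E\setminus I_j)\leq\frac1{K(a,b)}+\frac1{K(c,d)}\leq\frac{2\nu[b,c]}\tau\leq\frac{2\|h_j\|^2}\tau.
\]
The functions $h_j$ are non-zero and have disjoint supports. We use them as in the easy direction of higher-order Cheeger inequalities, compare \cite{Miclo}. Let $u=\sum_jz_jh_j$ with complex $z_j$. At most two terms contribute to $u(X_t)-u(X_0)$, so Lemma \ref{lem:test} gives
\[
\Re\langle u,u-P_tu\rangle=\tfrac12\E_\nu|u(X_t)-u(X_0)|^2\leq2\sum_j|z_j|^2\langle h_j,h_j-P_th_j\rangle\leq\frac{4t}\tau\|u\|^2.
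\]
Put $\lambda=8/\tau$ and $v=\lambda U_\lambda u$. Integration against $\lambda e^{-\lambda t}dt$ gives $\Re\langle u,v\rangle\geq\|u\|^2/2$, and so $\|u\|\leq2\|v\|$. By \eqref{eq:diss},
\[
\|\G v\|^2\leq\lambda^2(\|u\|^2-\|v\|^2)\leq3\lambda^2\|v\|^2.
\]
These functions $v$ form a subspace of $\D$ of dimension $n+1$. Hence $\mu_n\leq8\sqrt3/\tau\leq14/\tau$.

\subsubsection{A finite set meeting all deep wells}
Let now $\tau_n<\tau<\infty$. We claim that some set $B\subseteq E$ with at most $n$ points meets the support of every deep well.

Let $\mathcal J$ be the family of compact intervals of $E$ that contain the support of a deep well. By Lemma \ref{lem:K}(3), the support of every deep well contains a member of $\mathcal J$. Indeed, on an interval of $\R$ a finite $a$ or $d$ can be moved slightly inwards without destroying depth greater than $\tau$. On either state space, an infinite $a$ or $d$ can be made finite when the corresponding endpoint is not in $E$.

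The family $\mathcal J$ has no $n+1$ pairwise disjoint members. By Gallai's classical argument, every finite subfamily is met by at most $n$ points: take the smallest right endpoint, discard the intervals containing it, and repeat. The closure $\overline E$ of $E$ in $[-\infty,\infty]$ is compact, and the $n$-tuples meeting a given member of $\mathcal J$ form a closed subset of $\overline E^{\,n}$. So one $n$-tuple meets all members. Its points in $E$ form the required set $B$. This set is not empty, because $E$ itself supports a well of infinite depth.

\subsubsection{The bound $1/\mu_n\leq64\tau_n$}
Write $B=\{x_1<\dots<x_m\}$, $x_0=-\infty$ and $x_{m+1}=\infty$. Let $A$ be a compact set disjoint from $B$. Whenever $A$ meets $(x_j,x_{j+1})$, let $b_j$ and $c_j$ be its smallest and largest points there. The well $(x_j,b_j,c_j,x_{j+1})$ is not deep, since its support avoids $B$. Therefore
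\[
\nu(A)\leq\sum_j\nu[b_j,c_j]\leq\tau\sum_j\frac1{K(x_j,b_j)}+\tau\sum_j\frac1{K(c_j,x_{j+1})}.
\]
By the skip-free property, every passage from $x_j$ to $b_j$ contains one during which the path stays in $[x_j,b_j]$. These intervals are pairwise disjoint, so such passages occupy disjoint periods of time. Each of them is a passage from $B$ to $A$. It follows that
\[
\sum_jN_t(\{x_j\},\{b_j\})\leq N_t(B,A),\qquad\text{and so}\qquad\sum_j\frac1{K(x_j,b_j)}\leq\Cp(A,B).
\]
The same argument applies to the disjoint intervals $[c_j,x_{j+1}]$. Thus $\nu(A)\leq2\tau\Cp(A,B)$. With $\lambda=1/(64\tau)$, Lemma \ref{lem:mazya} gives $\|\lambda U_\lambda^B\|\leq1/2$.

By the strong Markov property, the range of $U_\lambda-U_\lambda^B$ lies in the span of the $m\leq n$ functions $x\mapsto\E_x[e^{-\lambda T_B};\,X_{T_B}=x_j]$. So every subspace of $\D$ of dimension $n+1$ contains some $u\neq0$ with $u=U_\lambda^B(\lambda-\G)u$. For this function, $\|u\|\leq\|u\|/2+\|\G u\|/(2\lambda)$. Hence $\mu_n\geq\lambda=1/(64\tau)$. Letting $\tau\downarrow\tau_n$ completes the proof of (1).

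\subsubsection{Compactness and Schatten classes}
By \eqref{eq:diss} and the triangle inequality, $\|(1-\G)u\|\asymp\|u\|+\|\G u\|$. The min-max principle then shows that the $(n+1)$-th approximation number of $U_1$ is comparable to $1/(1+\mu_n)$. In particular, $U_1$ is compact if and only if $\tau_n\to0$.

Assume the two limit conditions and fix $\tau>0$. Choose $a_0\leq o\leq b_0$ in $E$ such that $\nu[b,\infty)K(o,b)\leq\tau$ for $b>b_0$ and $\nu(-\infty,a]K(a,o)\leq\tau$ for $a<a_0$. If an endpoint belongs to $E$, we take that endpoint. Then no well supported above $b_0$ or below $a_0$ is deep. A deep well supported in $(a_0,b_0)$ satisfies $\nu[b,c]K(a_0,b_0)>\tau$. So a disjoint family of deep wells has at most $2+K(a_0,b_0)/\tau$ members, and $\tau_n\to0$.

Conversely, suppose that $\sup E\notin E$ and that the upper limit of $\nu[b,\infty)K(o,b)$ there exceeds some $\tau>0$. Let $a\geq o$ be in $E$. Since $K(a,b)\geq K(o,b)-K(o,a)$ and $\nu[b,\infty)\to0$, there are $a<b\leq c$ with $\nu[b,c]K(a,b)>\tau$. By Lemma \ref{lem:K}(3) there is $d\in E$ with $d>c$ and $K(c,d)\geq K(a,b)$. This gives a deep well above $a$. Repeating the construction above $d$, we see that $\tau_n\geq\tau$ for all $n$. The lower endpoint is treated in the same way.

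When the resolvent is compact, the limit conditions and the monotonicity of $K$ give $\B_o^\pm<\infty$. Then $\mu_1>0$ by Lemma \ref{lem:point} and Proposition \ref{prop:two}. The Schatten criterion now follows from (1).

\subsubsection{Completeness and eigenvalues}
Assume $\sum_{n\geq1}\tau_n<\infty$. Then $\mu_1>0$, so the m-accretive operator $-\G$ has a bounded inverse $S$ on $\Lo$. This operator is of trace class, its singular values are the $1/\mu_n$, $n\geq1$, and $S+S^*\geq0$.

We use three classical results \cite[Chapters II, IV and V]{GK}. First, by Lidskii's theorem, the root vectors of a trace class operator with non-negative real part span a dense subspace. Applied to $S$ and $S^*$, this gives the completeness statements. Second, $\det(1+rS)=\prod_n(1+r/\lambda_n)$. Third, Weyl's inequality gives the upper bound in
\begin{equation}\label{eq:weyl}
\frac12\sum_n\ln\Big(1+\frac{r^2}{\mu_n^2}\Big)\leq\sum_n\ln\Big(1+\frac r{|\lambda_n|}\Big)\leq\sum_n\ln\Big(1+\frac r{\mu_n}\Big),\qquad r>0.
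\end{equation}
The lower bound follows by taking determinants in $(1+rS)^*(1+rS)\geq1+r^2S^*S$. Integrating \eqref{eq:weyl} against $r^{-1-p}dr$, for $0<p<1$, gives
\[
\cos\Big(\frac{\pi p}2\Big)\sum_n\mu_n^{-p}\leq\sum_n|\lambda_n|^{-p}\leq\sum_n\mu_n^{-p}.
\]
Together with (1), this is the stated estimate.

Finally, let $\tau_n\asymp n^{-\alpha}$ with $\alpha>1$, so that both outer terms in \eqref{eq:weyl} are of order $r^{1/\alpha}$ for $r\geq1$. Let $\mathcal N(s)$ be the number of $n$ with $|\lambda_n|\leq s$. It vanishes for $s<\mu_1$, and the upper bound in \eqref{eq:weyl} gives $\mathcal N(s)\leq Cs^{1/\alpha}$ for all $s>0$. The middle term in \eqref{eq:weyl} equals
\[
\int_0^\infty\frac{r\,\mathcal N(s)}{s(s+r)}\,ds.
\]
For $M>1$, the ranges $s<r/M$ and $s>Mr$ contribute at most $C'(M^{-1/\alpha}+M^{1/\alpha-1})r^{1/\alpha}$. The remaining range contributes at most $2\mathcal N(Mr)\ln M$. For a large fixed $M$, the lower bound in \eqref{eq:weyl} therefore gives $\mathcal N(Mr)\geq c\,r^{1/\alpha}$ for all $r\geq1$. Hence $|\lambda_n|\asymp n^\alpha$. \qed

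\end{document}
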